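# One stack symbol is learnable, two are not

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which deterministic pushdown automata, classified by their number of stack symbols, can be learned in polynomial time from membership and equivalence queries.

With one stack symbol the answer is positive. Deterministic one-counter automata, with ε-moves, are learnable in Angluin's original model, where counterexamples are arbitrary and no other queries are available. The number of equivalence queries and the size of every hypothesis are polynomial in the size of the target alone.

With two stack symbols the answer is negative unless P = NP. This holds even when the target is visibly pushdown, counterexamples are shortest, and the learner may propose arbitrary deterministic pushdown automata. The same construction shows that minimising an S-state deterministic visibly pushdown automaton cannot be approximated within a factor S^{1−δ}, or within any polynomial of the optimum.

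## 1. Introduction

### The model

A deterministic pushdown automaton (**DPDA**) may use ε-moves and accepts by final state. Its stack has a bottom marker, which we do not count as a stack symbol. Its size is the length of its description. We use three subclasses.

- A **DOCA** has one stack symbol. Its stack is a counter, which each move changes by at most one.
- A **DROCA** is a DOCA without ε-moves.
- A **DVPA** (deterministic visibly pushdown automaton) has no ε-moves, and its letters are divided into calls, returns and internal letters. It pushes on calls, pops on returns, and does not access the stack on internal letters.

A learner of a language L ⊆ Σ\* may ask whether a word is in L (a *membership query*). It may also submit an automaton (an *equivalence query*). The teacher then confirms that the automaton accepts L or returns an arbitrary counterexample.

The learner runs in *polynomial time* if the time it has used is always polynomial in the size of the smallest target automaton and the length m of the longest counterexample received. Angluin [1] showed that finite automata are learnable in this sense.

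### Previous results

**One-counter automata.** Berman and Roos [3] announced a polynomial-time learner in 1987, and Fahmy and Roos [7] treated DROCAs. Later authors report being unable to verify these arguments; see the discussion in [5].

Bruyère, Pérez and Staquet [5] learn DROCAs in exponential time, using additional kinds of queries. Mathew, Penelle and Sreejith [12] need only polynomially many queries, but use a SAT oracle, counter-value queries and shortest counterexamples. They ask whether polynomial time is possible, and propose visibly pushdown automata as the next target.

The best previous result is the same authors' polynomial-time algorithm OL\* [13]. It has two limitations.

1. The teacher must return *shortest* counterexamples. As [13] points out, this departs from Angluin's model.
2. Its automata have reset-to-zero instructions in place of ε-moves, and they can be superpolynomially larger than DOCAs.

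For the second point, let p_1,…,p_r be the first r primes and consider {a^k b_j : p_j divides k}. A DOCA needs O(p_1+⋯+p_r) states. An automaton with only reset-to-zero instructions needs at least 2^{r−1}, since its state and zero test after a^k must determine which p_j divide k.

**Pushdown automata.** Modular subclasses of DVPAs are learnable [11], but their automata can be exponentially larger than the smallest DVPA (see [9]). Minimising DVPAs is NP-hard, even within a constant factor [9]. Michaliszyn and Otop [14] identify this hardness as an obstacle to learning, and they obtain a learner by granting it read and write access to the stack.

That obstacle only excludes learners with nearly minimal output. Minimisation is NP-hard for one-counter automata as well [12, 14]. The cryptographic hardness of learning context-free grammars [2] uses nondeterminism. To my knowledge, no earlier result excludes polynomial-time learning of DVPAs or DPDAs with polynomially larger hypotheses.

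### New results

**Theorem 1.** There is a deterministic algorithm that, given only Σ, learns any language accepted by an n-state DOCA from membership queries and equivalence queries with arbitrary counterexamples.

- It makes poly(n,|Σ|) equivalence queries, each on a DOCA with poly(n,|Σ|) states.
- It makes poly(n,|Σ|)·log(m+2) membership queries.
- It runs in time poly(n,|Σ|,m).

For n-state DROCA targets, a variant meets the same bounds using only DROCA hypotheses.

**Theorem 2.** Unless P = NP, DVPAs with two stack symbols cannot be learned in polynomial time, even if the hypotheses may be arbitrary DPDAs. This holds for finite languages over a fixed six-letter alphabet, with a teacher who returns shortest counterexamples.

Thus, if P ≠ NP, **DPDAs with g ≥ 1 stack symbols are learnable in polynomial time exactly when g = 1.** In particular, neither DVPAs nor DPDAs are learnable in polynomial time.

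**Theorem 3.** Fix 0 < δ < 1/2. For a DVPA with S states, let opt be the least number of states of an equivalent DVPA. Unless P = NP, no polynomial-time algorithm distinguishes opt ≤ S^δ from opt ≥ S^{1−δ}, even over a fixed alphabet. In particular, for no constant c can one always find an equivalent DVPA with at most opt^c states in polynomial time.

### Methods and credit

The learner gives each configuration of its hypothesis a name, which is a word. Large counter values get names of the form xy^kz. Every transition then rests on conjectured identities between names, and every counterexample refutes one conjecture. A pumping lemma shows that polynomially many conjectures suffice. We never shorten a counterexample, and we do not need the polynomial bound on distinguishing words [4] that OL\* uses.

The normal form and the hill-cutting argument come from the theory of DOCA equivalence [16, 4]. The binary search on counterexamples is due to Rivest and Schapire [15]. Families of pumped words also appear in [13].

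The lower bound starts from graph colouring, as does [9]. It amplifies the gap by products, in the spirit of [6], and by Ramsey's theorem. The quantity it controls is a bounded-round communication measure of the kind studied in [10].

Sections 2–4 prove Theorem 1. Sections 5–6 prove Theorems 2 and 3.

## 2. A normal form

A *reset automaton* has configurations (q,i), where q is a state and i ∈ ℕ is the *height*. It starts at height 0, makes one step per letter, and accepts by final state. The instruction it executes depends on q, on the letter, and on whether i = 0. There are two kinds of instruction:

- a **shift** to (q′, i+e), where e ∈ {−1,0,1}, and e ≥ 0 if i = 0;
- only when i > 0, a **reset** to (g(i mod p), 0), given by a *period* p ≥ 1 and a map g from residues to states.

Its *size* is the maximum of its number of states and its periods. A complete DROCA is a reset automaton without resets.

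**Lemma 4.** An n-state DOCA has an equivalent reset automaton of size O(n²). A reset automaton can be converted to an equivalent DOCA in polynomial time.

*Proof.* For the second claim, implement each reset by a cycle of p non-final states that empties the counter by ε-moves.

For the first claim, call a configuration *stable* if no ε-move applies. After adding a sink, which we count among the n states, every letter can be read in every stable configuration. The maximal ε-run from (q,i) has two properties.

(a) *If it is finite, it ends at height at most i+n.* Otherwise, two of its last visits to the heights i+1,…,i+n+1 have the same state. The moves between these visits occur at positive heights and raise the counter, so they repeat forever.

(b) *If i > n, then one of the following holds, and which one depends only on q.*

- The run stops after fewer than n moves, and these moves do not depend on i.
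- It repeats a cycle of nonnegative effect forever, and its moves do not depend on i.
- It follows a cycle of effect −p, with 1 ≤ p ≤ n, down to height zero. Its outcome and the set of states it visits then depend only on q and i mod p.

Indeed, the first n moves occur at positive heights, and if all of them exist, a state repeats. In the last case, the run from (q,i+p) joins the run from (q,i) after one extra turn of the cycle.

Put b = n+2. Represent a stable configuration (q,i) by the height ⌊i/b⌋ and the state (q, i mod b, flag). The flag records whether a final state has been visited since the last letter was read, and flagged states are final. An infinite ε-run leads to a dead state with the appropriate flag. Further letters then lead to the unflagged dead state.

One step simulates a letter followed by the maximal ε-run. If i < b, then i is known exactly, and by (a) the new counter value is below 2b. If i ≥ b, then (b) applies. Its first two cases give shifts. Its third gives a reset of period p, because by (a) a finite ε-run from height zero ends below b. For the same reason the initial configuration is represented at height zero. ∎

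## 3. Long words can be shortened or pumped

Fix a reset automaton of size at most n. Write [u] for its configuration after reading u. Put

$$K=3n^2,\qquad B=24n^9.$$

A *pattern* is a triple of words π = (x,y,z), and we write π(k) = xy^kz. The pattern is *genuine* if there are a state q and integers h ≥ 0 and 1 ≤ d ≤ n such that

$$[\pi(k)]=(q,\;h+kd)\quad\text{for all }k\ge0.$$

Let u be a word of length B.

- A *shortcut* of u is a word obtained by deleting one or two nonempty factors.
- An *entry* of u is a pair (π,k), with π = (x,y,z) and K ≤ k ≤ B, such that u = xγz for some word γ with prefix y, and

$$|\pi(4n^2)|+n^2<B.\tag{1}$$

There are O(B⁴) shortcuts and entries of u. They can be listed without knowing the automaton.

**Lemma 5.** Every word u of length B has a shortcut u′ with [u′] = [u], or an entry (π,k) with π genuine and [π(k)] = [u].

*Proof.* Suppose there is no such shortcut. Let h_0,…,h_B be the heights in the run on u.

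For 1 ≤ i ≤ h_t, let λ_i(t) be the last time, up to time t, at which the height is i. The height rises by at most one per step. So λ_i(t) exists, it increases with i, and the height is at least i from time λ_i(t) to time t.

A piece of the run whose heights are all positive consists of shifts. It can therefore be raised or lowered by any amount that keeps it positive.

*Step 1. No configuration repeats.* Otherwise we could delete the factor between the repetitions.

*Step 2. No reset occurs from a height above n².* Suppose a reset of period p occurs at time t, with h_t > n². There are levels i < j with i ≡ j (mod p) and the same state at times λ_i(t) and λ_j(t). Delete the factor between these times. The piece from λ_j(t) to t is lowered by j−i and stays positive, and the reset has the same result. This is a shortcut preserving [u].

*Step 3. If t < t′, then h_{t′} ≥ h_t − 2n².* Suppose not. The n²+1 levels i in [h_t−n², h_t] all exceed n². By Step 2 the run descends through each of them after time t. Let ρ_i be the first time, from t on, at which the height is i.

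Two levels i < j have the same pair of states at the times λ(t) and ρ. Delete the factors from λ_i(t) to λ_j(t) and from ρ_j to ρ_i. The piece between them has heights at least j and is lowered by j−i. Again [u] is preserved.

*Step 4. Finding the pattern.* The run has B+1 distinct configurations, so it reaches height 24n⁸. By Step 3, h_B ≥ 22n⁸. Write λ_i = λ_i(B).

For r = 0,…,n³, consider the block of n+1 consecutive levels starting at 1+19n⁵r. All these levels are at most 21n⁸. In each block choose levels i < i+d with the same state s at times λ_i and λ_{i+d}. Colour the block by (s, d, i mod d).

There are at most n³ colours, so two blocks have the same colour. Let i < j be their chosen lower levels. Then d divides j−i, and j−i ≥ 18n⁵.

Cut u at times λ_i and λ_j to get u = xγz. Let y be the prefix of γ ending at time λ_{i+d}. The word y leads from (s,i) to (s,i+d) without going below i. The run on z from (s,j) never goes below j. So if [u] = (q,h_B), then for every k ≥ 0,

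$$[xy^kz]=(q,\;h_B-j+i+kd).$$

Thus π = (x,y,z) is genuine, and [π(k)] = [u] for k = (j−i)/d. This k lies in [K,B].

It remains to check (1). By Step 3, the heights between times λ_i and λ_{i+d} lie in [i, i+d+2n²]. By Step 1, |y| ≤ n(d+2n²+1) ≤ 4n³. Also |γ| ≥ j−i ≥ 18n⁵. Hence

$$|\pi(4n^2)|+n^2\le B-18n^5+16n^5+n^2<B.\qquad∎$$

## 4. The learner

Write L(u) ∈ {0,1} for membership in L. Write u ≡ v if L(us) = L(vs) for all words s. Note that [u] = [v] implies u ≡ v.

We describe a procedure Learn(n). For every n it halts in polynomial time, with either a correct hypothesis or a report of failure. We then show that it cannot fail if L has a reset automaton of size at most n.

### 4.1 Conjectures and data

The learner considers three kinds of *conjecture*. Below, a is a letter and u, v, w, w′ are words.

- **(E)** u ≡ v.
- **(S)** π(k)wa ≡ π(k+e)w′ for all k ≥ K. Here |e| ≤ 2n².
- **(R)** π(k)wa ≡ π(K + ((k−K) mod p))wa for all k ≥ K. Here 1 ≤ p ≤ n.

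It keeps the following data from round to round. Nothing is ever removed from them.

- A list of *refuted* conjectures. Only false conjectures will be put on it.
- A set P of words of length less than B, initially {ε}.
- For each pattern π it has examined, a prefix-closed set W_π of at most n² words, initially {ε}. These words therefore have length less than n².
- A list of *discarded* patterns.

There are two subroutines. Within one round, each is evaluated at most once per argument.

**rep(u)**, for |u| < B. If "u ≡ v" is unrefuted for some v ∈ P, return such a v. Otherwise add u to P and return u. If this makes |P| > nB, the procedure Learn(n) fails.

**close(π).** For every letter a and every w ∈ W_π, including words added during this call, select an unrefuted conjecture with left side π(k)wa. It may be of type (S) with w′ ∈ W_π, or of type (R). Call it the *rule* for (π,w,a). If there is no such conjecture, there are two cases.

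- If |W_π| = n², discard π and stop.
- Otherwise add wa to W_π and select the trivial rule (S) with e = 0 and w′ = wa.

### 4.2 Building a hypothesis

Each round builds a deterministic transition system with two kinds of nodes. Every node has a *name*.

- Each v ∈ P is a node with name v. It accepts if v ∈ L. The initial node is ε.
- For each pattern π used in case 2 below, each w ∈ W_π and each k ≥ K, there is a node (π,w,k) with name π(k)w. It accepts if π(K)w ∈ L.

Acceptance is determined by membership queries. The transition on a letter a is defined through an *intermediate word* μ.

1. **From v, when |va| < B.** Put μ = va and go to rep(μ).
2. **From v, when |va| = B.** Take either of the following options. If neither is available, Learn(n) fails.
   - Choose a shortcut μ of va with "va ≡ μ" unrefuted, and go to rep(μ).
   - Choose an entry (π,k) of va such that "va ≡ π(k)" is unrefuted and π is undiscarded after close(π) has been run. Put μ = π(k) and go to (π,ε,k).
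3. **From (π,w,k), when the rule has type (S).** Put μ = π(k+e)w′. Go to (π,w′,k+e) if k+e ≥ K, and to rep(μ) otherwise.
4. **From (π,w,k), when the rule has type (R).** Put μ = π(K + ((k−K) mod p))wa and go to rep(μ).

In cases 3 and 4, each argument of rep has the form π(j)w″ with 0 ≤ j < 4n² and w″ ∈ W_π ∪ W_πΣ. There are polynomially many such words, and by (1) they are shorter than B. Words added to P are processed in turn. Since |P| is capped, the construction takes polynomial time.

By construction, the following holds.

> **(∗)** If a transition on a leads from the name α to the name β, then each of αa ≡ μ and μ ≡ β is either an equality of words or an instance of an unrefuted conjecture.

The system is implemented by a reset automaton of polynomial size. Represent the node v by the configuration (v,0). Represent (π,w,k) by the state (π, w, (k−K) mod B) and the height ⌊(k−K)/B⌋.

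At height zero the node is known exactly, and its successors have height 0 or 1. At positive height we have k−K ≥ B ≥ 2n². So a rule (S) is a shift there, and a rule (R) is a reset of period p.

Convert this automaton to a DOCA H by Lemma 4 and submit it.

### 4.3 Processing a counterexample

Let a_1⋯a_m be a counterexample. Let α_0 = ε, α_1,…,α_m be the names of the nodes along its run in H. Each step increases k by at most 2n², so these names have length poly(n)·(m+1). Define

$$b_i=L(\alpha_i\,a_{i+1}\cdots a_m).$$

The value b_0 is the correct classification of the counterexample. Query b_m.

Suppose b_m differs from the answer of H. Then the last node is some (π,w,k) with L(π(k)w) ≠ L(π(K)w). Discard π.

Otherwise b_m ≠ b_0. Binary search finds an i with b_{i−1} ≠ b_i, using O(log(m+2)) queries. The suffix s = a_{i+1}⋯a_m distinguishes α_{i−1}a_i from α_i. Query μs, where μ is the intermediate word of that transition. The answer shows that one of the two equivalences in (∗) is false. Mark its conjecture as refuted.

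In both cases, begin a new round.

### 4.4 Analysis

**Lemma 6.** For every n and L, Learn(n) has poly(n,|Σ|) rounds.

*Proof.* Every counterexample discards a new pattern or refutes a new conjecture. It therefore suffices to count the patterns and conjectures considered during the entire execution.

The set P only grows, so at most nB|Σ| words ever arise in case 2. Each has O(B⁴) shortcuts and entries. This bounds the number of patterns and of conjectures used in case 2.

For each pattern, W_π only grows. So the pattern contributes O(n⁶|Σ|) conjectures of types (S) and (R), and O(n⁴|Σ|) arguments of rep. Every other argument of rep is in PΣ or is one of the shortcuts. Finally, each argument of rep contributes at most nB conjectures of type (E). ∎

**Lemma 7.** If L has a reset automaton of size at most n, then no genuine pattern is discarded, and Learn(n) does not fail.

*Proof.* Let π be genuine, with [π(k)] = (q, h+kd). Call a word w *free* if reading it from q, using the instructions for positive height, meets no reset. In that case let q_w be the state reached and e_w the total shift. Then |e_w| ≤ |w|, and

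$$[\pi(k)w]=(q_w,\;h+kd+e_w)\quad\text{for all }k>|w|,\tag{2}$$

where the height is positive. The *type* of a free word w is (q_w, e_w mod d). There are at most n² types.

We claim that the words of W_π are always free and have distinct types. This holds initially. Suppose close(π) looks for a rule for (π,w,a).

- If wa is not free, then by (2) the letter a triggers the same reset instruction for every k ≥ K. If its period is p, the result depends only on k mod p. So a conjecture (R) is true.
- If wa is free and has the same type as some w′ ∈ W_π, put e = (e_{wa} − e_{w′})/d. Then |e| ≤ 2n², and k+e ≥ n² > |w′| for all k ≥ K. By (2), the corresponding conjecture (S) is true.

True conjectures are never refuted. So a rule can be missing only if wa is free and has a new type. In that case |W_π| < n², and wa is added. This proves the claim and shows that close does not discard π.

By (2), L(π(k)w) is independent of k ≥ K for each w ∈ W_π. So counterexamples do not discard π either.

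Lemma 5 now shows that case 2 always has an available option. Finally, a word is added to P only when it is inequivalent to every word already there. The words of P therefore reach distinct configurations of height less than B, and so |P| ≤ nB. ∎

**Proof of Theorem 1.** Run Learn(1), Learn(2), Learn(4), … until the teacher accepts. By Lemmas 4 and 7, this happens at the latest for a parameter O(n²). The bounds follow from Lemma 6 and Sections 4.2 and 4.3.

For DROCA targets, omit the conjectures (R). Every word is free, so Lemma 7 still holds. The hypotheses now have no resets, so they are DROCAs. ∎

## 5. What a pushdown automaton must remember

Let f : U × W → Y be a function on finite sets. Its **cost** is the least M with the following property: U can be partitioned into at most M classes so that, for each class T, the vector (f(u,w))_{u∈T} takes at most M values as w ranges over W.

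Informally, one party announces the class of u. A second party then summarises w, and u together with the summary determines f(u,w).

A DPDA that reads u and then w could simply store both on its stack. We prevent this by enclosing w between a word z and a matching word z̄. To check the match, the automaton must leave u buried while it reads w, and must then discard what it has stored about w.

**Lemma 8.** Let U, Z, W, Y be nonempty finite sets of words over a fixed alphabet, each consisting of words of one length. Let f : U × W → Y, and let z ↦ z̄ map Z injectively to words of one length. Let Λ be the length of the words u z w z̄ y.

Suppose that a DPDA of size s satisfies, for all u ∈ U, z_1, z_2 ∈ Z, w ∈ W and y ∈ Y,

$$u\,z_1\,w\,\bar z_2\,y\text{ is accepted}\iff z_1=z_2\text{ and }y=f(u,w).$$

Then there is a number D = O(s(Λ+1)) such that, if |Z| > 2D²|U||W|, then cost(f) ≤ D².

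*Proof.* Split the moves so that each state does exactly one thing. It reads a letter without accessing the stack, or pushes a fixed symbol, or pops a symbol and branches on it. The top symbol, including the bottom marker, is inspected by popping it and pushing it back. This uses s′ = O(s) states.

A piece of a run that never goes below its initial stack height is now independent of the stack beneath it.

The *view* at a moment of a run consists of the state and the number of letters consumed. Put D = s′(Λ+1)+1, so there are fewer than D views. We stop each accepting run at its first accepting moment.

In such a run all heights are less than D. Otherwise, consider the last visits to the heights 1,…,D up to a moment of height D. Two of them have the same view. The piece between them reads nothing and never goes below its initial height. So the views repeat periodically from then on, and acceptance either happened earlier or never happens.

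For each triple (u,z,w), consider the accepting run on u z w z̄ f(u,w). Define:

- t_1, t_2, t_3, t_4, the first moments at which u, uz, uzw and uzwz̄ have been consumed;
- h, the minimum height on [t_1,t_2], first attained at the moment τ;
- h′, the minimum height on [t_2,t_3], first attained at the moment τ′.

Call z *good for (u,w)* if h′ > h and the height h′ occurs during [t_3,t_4]. Fix (u,w) and put y = f(u,w). We count the words z that are not good.

*Case 1: h′ ≤ h.* Let θ be the first moment in [t_2,t_3] with height h. The stack at θ consists of the bottom h symbols of the stack at t_1, and the latter depends only on u. Give z the signature (view at θ, h).

Suppose z_1 ≠ z_2 have the same signature. On the input u z_1 w z̄_2 y, the automaton follows the run of z_1 until θ. It is then in the configuration that the run of z_2 has at its own θ, with the same remaining input. So it accepts, a contradiction. Hence at most D² words z fall under Case 1.

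*Case 2: the height exceeds h′ throughout [t_3,t_4].* Let θ be the first moment after t_4 with height h′, if there is one. Give z the signature (view at τ′, view at θ), with "none" as the second component if θ does not exist. From τ′ until θ, or until the end if θ does not exist, the height is at least h′.

Suppose z_1 ≠ z_2 have the same signature. On the input u z_1 w z̄_2 y, the automaton follows the run of z_1 until τ′. On top of that stack, it then makes the moves that the run of z_2 makes from its own τ′.

If θ does not exist, it accepts. Otherwise it reaches the configuration that the run of z_1 has at θ, with the same suffix of y remaining, and again it accepts. This is a contradiction. Hence at most D² words z fall under Case 2.

Since |Z| > 2D²|U||W|, some z is good for all pairs (u,w). Fix it. The run up to t_2 now depends only on u. Partition U according to the view at τ. This gives at most D classes.

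For a pair (u,w), let θ be the first moment in [t_3,t_4] with height h′, and put

$$\sigma(u,w)=(\text{view at }\theta,\;h'-h).$$

The function σ takes at most D² values and has two properties.

First, *σ(u,w) depends only on w and the class of u.* From τ to θ the run never goes below h and reads only letters of z w z̄. So any other member of the class makes the same moves, with heights offset by a constant.

Second, *u and σ(u,w) determine f(u,w).* They determine h′ and the view at θ. They also determine the stack at θ, which consists of the bottom h′ symbols of the stack at t_2. At θ all of w has been consumed. So these data determine which y ∈ Y leads to acceptance.

Thus, within each class, the vector of values of f is a function of σ. Hence cost(f) ≤ D². ∎

## 6. The reduction

We use the following theorem of Zuckerman [17], which derandomises a result of Feige and Kilian [8].

> For every η > 0, unless P = NP, no polynomial-time algorithm approximates the chromatic number χ(G) of an N-vertex graph within a factor N^{1−η}.

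In particular, for η < 1/2, no such algorithm distinguishes *low* graphs, with χ(G) ≤ N^η, from *high* graphs, with χ(G) > N^{1−η}. A distinguisher would give an approximation: output N^{1−η} when it answers "low", and N otherwise.

### 6.1 The language

Fix an integer ℓ ≥ 2, and put k = ℓ² and η = 1/k. Let G = (V,E) have N vertices, and let b = ⌈log₂N⌉. Implicit constants may depend on ℓ, and N is assumed sufficiently large.

Let U = V^k. Let W consist of all tuples

$$w=(i;\ v_1,\dots,v_\ell;\ x_1,\dots,x_\ell),$$

where 1 ≤ i ≤ k, the vertices v_1,…,v_ℓ form an ℓ-clique, and each x_j ∈ {0,1}^{ℓb}. Regard w as a dictionary with keys v_j and values x_j. The function f looks up the i-th coordinate of u:

$$f(u,w)=\begin{cases}x_j&\text{if }u_i=v_j,\\ 0^{\ell b}&\text{if }u_i\notin\{v_1,\dots,v_\ell\}.\end{cases}$$

The alphabet has calls c_0, c_1, returns r_0, r_1, and internal letters 0, 1. Each vertex, and the index i, is coded by b bits. We write u using calls, and we write w and f(u,w) using internal letters.

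Let Z = {c_0,c_1}^{5kb}. For z ∈ Z, let z̄ be the reverse of z with each c_j replaced by r_j. Define

$$L_G=\{\,u\;z\;w\;\bar z\;f(u,w)\;r_0^{kb}\ :\ u\in U,\ z\in Z,\ w\in W\,\}.$$

All words of L_G have the same length Λ = O(log N). Given G, membership in L_G is decidable in polynomial time.

### 6.2 A colouring gives a small automaton

**Lemma 9.** From a proper colouring of G with χ ≤ N colours, one can construct in polynomial time a DVPA for L_G with two stack symbols and O(χ^k N^{2ℓ+1} log N) states.

*Proof.* The automaton pushes exactly the call letters it reads. It keeps its position in the word in its state and rejects incorrectly formatted input. It works as follows.

1. While pushing u, it uses a b-bit buffer to decode each u_i, and it remembers only the colours of u_1,…,u_k.
2. It pushes z.
3. It reads and stores i and v_1,…,v_ℓ, and checks that these vertices form a clique. At most one v_j has the colour of u_i. It selects that j, or j = 1 if there is none.
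4. It reads x_1,…,x_ℓ and stores only x_j.
5. It checks z̄ while popping z.
6. It reads the proposed value y and records whether y = x_j and whether y = 0^{ℓb}.
7. While popping u, it tests whether u_i = v_j. If so, it accepts when y = x_j. If not, it accepts when y = 0^{ℓb}.

If u_i belongs to the clique, then it is the only clique vertex of its colour, so it is the selected v_j. Hence the automaton accepts L_G.

Its state consists of a position, k colours, and (2ℓ+1)b + O(1) further bits. Since 2^b < 2N, the bound follows. ∎

If G is low, then χ(G)^k ≤ N. So L_G has a DVPA with two stack symbols whose number of states and size are both at most N^{2ℓ+3}.

### 6.3 High chromatic number forces large automata

**Lemma 10.** If G is high, then cost(f) ≥ N^{k−ℓ−1}.

*Proof.* Remove independent sets of size greater than 2N^η from G for as long as possible. Fewer than N^{1−η}/2 sets are removed. Since G is high, the remaining vertex set V′ has more than N^{1−η}/2 elements. Its independence number α is at most 2N^η.

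The Erdős–Szekeres bound on Ramsey numbers gives

$$R(\ell,\alpha+1)\le\binom{\alpha+\ell-1}{\ell-1}\le(\alpha+1)^{\ell-1}\le\rho,\qquad\text{where }\rho=(3N^\eta)^{\ell-1}.$$

So every subset of V′ with at least ρ vertices contains an ℓ-clique.

Suppose a partition of U witnesses cost M < N^{k−ℓ−1}. For large N,

$$\left(\frac{|V'|}{\rho}\right)^k\ge\frac{N^{k-\ell}}{3^{\ell k}}>M.$$

Hence some class contains more than ρ^k tuples from (V′)^k. In some coordinate i, these tuples take more than ρ values. Those values include a clique v_1,…,v_ℓ. Choose tuples u^1,…,u^ℓ in the class with u^j_i = v_j.

For w = (i; v_1,…,v_ℓ; x_1,…,x_ℓ), we have f(u^j,w) = x_j for every j. As the x_j vary, the vector of this class takes at least 2^{ℓ²b} ≥ N^k > M values. This is a contradiction. ∎

**Lemma 11.** Suppose G is high.

(a) Every DVPA for L_G has at least N^{k−ℓ−1} states.

(b) Every DPDA that agrees with L_G on all words of length Λ has size Ω(N^{(k−ℓ−1)/2}/log N).

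*Proof.* (a) Fix z, and partition U by the state reached after uz. The word w is internal. So the state after uzw depends only on w and the class of u, while the stack depends only on u. This state and stack determine f(u,w). Hence cost(f) is at most the number of states, and Lemma 10 applies.

(b) Apply Lemma 8, treating the final block r_0^{kb} as part of y. Suppose D² < N^{k−ℓ−1}. We have |U| ≤ 2^{kb} and |W| ≤ 2^{(1+ℓ+k)b} ≤ 2^{2kb}. Therefore

$$2D^2|U||W|<2^{4kb+1}\le|Z|.$$

Lemma 8 gives cost(f) ≤ D², contradicting Lemma 10. So D² ≥ N^{k−ℓ−1}. Since D = O(s log N) for a DPDA of size s, the claim follows. ∎

### 6.4 Proof of Theorem 2

Suppose a learner uses at most (n+m)^c steps on targets of size n, for some constant c. Choose ℓ so that

$$\frac{\ell^2-\ell-1}{2}>c(2\ell+3).$$

Given G, simulate the learner on L_G for T = (2N^{2ℓ+3})^c steps. Answer membership queries from the definition of L_G.

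Whenever the learner submits or outputs a DPDA, compare it with L_G on all words of length at most Λ. There are polynomially many such words, since Λ = O(log N). Each test takes polynomial time, for instance by conversion to a context-free grammar.

- If there is no disagreement, stop and answer "low".
- If there is a disagreement and this was an equivalence query, return a shortest one as the counterexample.

If the simulation ends in any other way, answer "high". The whole procedure takes polynomial time.

Suppose G is low. Until the simulation stops, all its answers are those of a valid teacher returning shortest counterexamples. We have n ≤ N^{2ℓ+3} and m ≤ Λ. So within T steps the learner produces a hypothesis that passes the test, and we answer "low".

Suppose G is high. Every hypothesis written within T steps has size at most T. By Lemma 11(b) and the choice of ℓ, none passes the test. So we answer "high".

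Zuckerman's theorem now gives P = NP. ∎

The automata of Lemma 9 push the call letters they read, so their stack contents are determined by the input. Theorem 2 therefore survives adding queries for the stack content after a word, the analogue of the counter-value queries of [5, 12].

### 6.5 Proof of Theorem 3

Apply Lemma 9 with the colouring that gives every vertex its own colour. Pad the result with unreachable states to obtain a DVPA for L_G with exactly S = N^{ℓ²+2ℓ+2} states.

If G is low, then opt ≤ N^{2ℓ+3}. If G is high, then opt ≥ N^{ℓ²−ℓ−1} by Lemma 11(a). For a large enough constant ℓ, the first bound is at most S^δ and the second is at least S^{1−δ}. This proves the first statement. For the second, choose δ with cδ < 1−δ. ∎

## 7. Scope and open questions

The polynomials in Theorem 1 have large degree, and I have not tried to optimise them. A practical learner with the same guarantees remains to be found.

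Theorem 2 concerns learners whose hypotheses are DPDAs. It does not decide whether DPDAs can be learned using some other representation. It also leaves open whether DVPAs can be learned, or approximately minimised, in quasi-polynomial time and size.
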